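\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[left=2.5cm, right=2.5cm, top=2.5cm, bottom=2.5cm]{geometry}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Spectral bands of a spinning top]{Spectral bands of a spinning top and maximally finite-gap matrix operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Adler and Veselov attached a matrix Schr\"odinger operator to every motion of a $d$-dimensional top in a quadratic potential. They proved that it is maximally finite-gap, and left open whether for $d=3$ it has at most three bands of maximal multiplicity. We show that the possible numbers of such bands are exactly $1,2,\dots,d(d-1)/2+1$, so that in three dimensions the maximum is four. We also extend their theorem from period one to all odd periods of the matrix dressing chain and prove the converse: a Schr\"odinger operator with a periodic Hermitian potential is maximally finite-gap if and only if it comes from a non-degenerate closure of odd period.
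\end{abstract}

\maketitle

\section{Introduction}

The spectrum of a Hill operator usually has infinitely many gaps, and the exceptions are well understood. Hochstadt \cite{Ho} showed that their potentials are smooth. The theory started by Novikov \cite{Nov} identified them as the operators commuting with a differential operator of odd order (see \cite{DMN}), and Veselov and Shabat \cite{VS} obtained all of them by closing the Darboux dressing chain with an odd period.

Much less is known about the operators
\[
 L=-D^2+U(x),\qquad D=\frac{d}{dx},
\]
with Hermitian $d\times d$ matrix potentials. Here the bands overlap, and having finitely many gaps in the ordinary sense is a weak restriction \cite{ChK, Veliev}. Gesztesy and Sakhnovich \cite{GS} constructed finite-band operators whose spectrum has the maximal multiplicity $2d$ everywhere. Under the same assumption of uniform multiplicity, Belokolos, Gesztesy, Makarov and Sakhnovich \cite{BGMS} classified the periodic operators with at most one gap.

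Adler and Veselov \cite{AV} introduced the wider class of \emph{maximally finite-gap} operators, for which the equation $L\psi=\lambda\psi$ has only bounded solutions once $\lambda$ is large enough. They found examples in mechanics. The equations of a $d$-dimensional rigid body in a quadratic potential, whose integrability is due to Reyman \cite{Reyman} and Bogoyavlenskij \cite{Bogo}, are a reduction of the matrix dressing chain of period one. By Theorem 4 of \cite{AV} the resulting operator is maximally finite-gap, and its spectrum can be read off the real spectral curve of the top. For the number $n$ of bands of multiplicity $2d$ they proved that $n\le2$ when $d=2$. For $d=3$ they gave examples with $n\le 3$ and left open whether three is the maximum.

Our first aim is to determine this number in every dimension. We prove that
\[
 n\le \frac{d(d-1)}{2}+1
\]
and that every positive integer allowed by this inequality occurs (Theorem \ref{th:top}). Thus the maximum grows quadratically with the dimension, and for the ordinary top it equals four. An explicit top with four bands is given in Section \ref{sec:ex}.

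Our second aim is to find all periodic operators with the property established in \cite{AV}. We show that neither period one nor the rigid body reduction is needed: it is enough that the period be odd and the closure be non-degenerate (Theorem \ref{th:direct}). Conversely, every maximally finite-gap operator with a periodic, locally integrable Hermitian potential has a smooth potential and comes from a dressing chain of odd period without singularities (Theorem \ref{th:conv}). Nothing is assumed about the multiplicity of the lower part of the spectrum or about the spectral curve. This carries the three scalar results quoted above over to the matrix case. In particular, for periodic Hermitian potentials the non-degenerate Novikov equations and the odd closures of the chain describe the same operators; the relation between these two descriptions was another question raised in \cite{AV}.

\section{Matrix dressing chain and commuting operators}\label{sec:chain}

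For Hermitian $U$ let $\Sigma$ be the set of real $\lambda$ for which all solutions of $L\psi=\lambda\psi$ are bounded on $\mathbb R$. So $L$ is maximally finite-gap if $\Sigma$ contains a half-line $(\lambda_*,\infty)$. We say that $L$ is \emph{maximally $n$-band} if $\Sigma$ differs by a finite set from a union of $n$ disjoint closed intervals of positive length, the infinite one included. These intervals are the bands of maximal multiplicity. We write $C_b^\infty$ for the functions which are bounded on $\mathbb R$ together with each of their derivatives, and $A^\dagger$ for the formal adjoint of a differential operator $A$.

The matrix dressing chain of \cite{AV} is the system
\begin{equation}\label{chain}
 F'_{j+1}+F'_j=F^2_{j+1}-F^2_j+B_{j+1}-B_j,\qquad B'_j=[B_j,F_j].
\end{equation}
In terms of $L_j=-D^2+U_j$, $U_j=F_j^2-F_j'+B_j$, it is equivalent to
\begin{equation}\label{inter}
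 (D+F_j)L_j=L_{j+1}(D+F_j).
\end{equation}
We consider complex solutions which are smooth on the whole real line and satisfy
\begin{equation}\label{closure}
 F_{j+N}=CF_jC^{-1},\qquad B_{j+N}=CB_jC^{-1}
\end{equation}
with a constant matrix $C$, and we say that such a solution \emph{generates} $L=L_0$. We call $C$ \emph{non-degenerate} if its eigenvalues satisfy the condition used in \cite{AV}:
\begin{equation}\label{nondeg}
 c_i+c_j\ne0,\qquad i,j=1,\dots,d.
\end{equation}
By (\ref{inter}) and (\ref{closure}), $L$ commutes with
\begin{equation}\label{prod}
 A=C^{-1}(D+F_{N-1})\cdots(D+F_0).
\end{equation}

To go back from $A$ to the chain one uses $L$-invariant subspaces of a kernel, as in \cite{EGR, GV}. The point of the next lemma is that the factors can be chosen without singularities.

\begin{lemma}\label{lem:fact}
Let $L$ commute with $A=D^N+\dots$, where $N$ is odd and both operators have smooth $T$-periodic coefficients. Then $L$ is generated by a chain of period $N$ with $C=I$ and with $T$-periodic $F_j$, $B_j$.
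\end{lemma}

\begin{proof}
For large $\kappa>0$ consider the $Nd$-dimensional space $V=\ker(A-\kappa^N)$. It is invariant under $L$ and under the shift by $T$. Every point $x$ provides the coordinates $\eta_j=\kappa^{-j}\psi^{(j)}(x)$, $0\le j<N$, on $V$. In these coordinates $-\kappa^{-2}L$ has the matrix $Z^2+O(\kappa^{-1})$, uniformly in $x$, where $(Z\eta)_j=\eta_{j+1}$ with indices modulo $N$. Let $\theta=e^{2\pi i/N}$. As $N$ is odd, $Z^2$ has $N$ distinct eigenvalues $\theta^{2l}$, with the eigenspaces $\{\eta_j=\theta^{lj}v,\ v\in\mathbb C^d\}$.

Let $V_l$ be the spectral subspace of $-\kappa^{-2}L|_V$ for the eigenvalues near $\theta^{2l}$. It is invariant under $L$ and the shift, and in the coordinates $\eta$ it is $O(\kappa^{-1})$-close to the $l$-th eigenspace, uniformly in $x$. Since Vandermonde matrices are invertible, we can fix $\kappa$ so large that the map
\[
 V_0\oplus\dots\oplus V_{j-1}\to\mathbb C^{jd},\qquad \psi\mapsto(\psi(x),\dots,\psi^{(j-1)}(x))
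\]
is bijective for all $x$ and all $j\le N$. Hence $V_0\oplus\dots\oplus V_{j-1}$ is the kernel of a unique operator $K_j=D^j+\dots$, whose coefficients are smooth and $T$-periodic, and any operator annihilating this space is right divisible by $K_j$. Therefore $K_{j+1}=(D+F_j)K_j$ and $K_jL=L_jK_j$. The two highest coefficients show that $L_j=-D^2+U_j$, and (\ref{inter}) follows. Finally, $K_0=I$ and $K_N=A-\kappa^N$ give $L_0=L_N=L$.
\end{proof}

Any operator $A$ commuting with $L$ acts on the $2d$-dimensional space $\mathcal S(\lambda)=\ker(L-\lambda)$. Its matrix $W(x,\lambda)$ in the coordinates $(\psi(x),\psi'(x))$ is polynomial in $\lambda$. The \emph{spectral curve} is given by the polynomial
\[
 \chi(\mu,\lambda)=\det(\mu I-W(x,\lambda)),
\]
which does not depend on $x$.

The top in a quadratic potential is described by the equations
\begin{equation}\label{top}
 M'=[M,\Omega]-[P,J],\qquad P'=[P,\Omega],\qquad M=J\Omega+\Omega J,
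\end{equation}
where $J$ is a constant positive diagonal matrix, $\Omega$ is real skew-symmetric and $P$ is real symmetric. The initial values of $M=-M^\top$ and $P=P^\top$ are arbitrary. The integrals $\tr P^2$ and $\tr J(P-\Omega^2)$ show that all solutions belong to $C_b^\infty$. As observed in \cite{AV}, system (\ref{top}) is the chain with $N=1$, $C=J$, $F_0=\Omega$, $B_0=P$, so that the operators
\begin{equation}\label{Ltop}
 L=-D^2+\Omega^2-\Omega'+P,\qquad A=J^{-1}(D+\Omega)
\end{equation}
commute. The first equation in (\ref{top}) says that $JU$ is symmetric. Hence conjugation by $J^{1/2}$, which we make tacitly, turns $U$ into a real symmetric matrix and $A$ into a real operator with $A^\dagger=-A$.

Substituting $D=JA-\Omega$ in (\ref{Ltop}) we get $L=-J^2A^2+MA+P$. So in the coordinates $(\psi(0),(A\psi)(0))$ the operator $A$ acts on $\mathcal S(\lambda)$ by a block companion matrix, and
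\begin{equation}\label{chitop}
 \chi(\mu,\lambda)=\det J^{-2}\,\det(\mu^2J^2-\mu M-P+\lambda I).
\end{equation}

\section{Spectral properties of the chains of odd period}

In view of (\ref{prod}) we state the results for commuting pairs. For the pair (\ref{Ltop}) the following theorem gives back the description of $\Sigma$ in \cite[Theorem 4]{AV}.

\begin{theorem}\label{th:direct}
Let $U$ be smooth and Hermitian, and let $L$ commute with an operator $A=C^{-1}D^N+\dots$ with smooth coefficients, where $N$ is odd and $C$ is non-degenerate.

\textup{(a)} If $U$ is periodic, or if the coefficients of $L$ and $A$ are in $C_b^\infty$, then $L$ is maximally finite-gap.

\textup{(b)} If the coefficients of $L$ and $A$ are in $C_b^\infty$ and $A^\dagger=-A$, then, up to a finite set, $\Sigma$ consists of those real $\lambda$ for which all roots of $\chi(\cdot,\lambda)$ lie on the imaginary axis.
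\end{theorem}

We will repeatedly use the identity
\begin{equation}\label{flux}
 (\im\psi^*\psi')'=-\im\lambda\,|\psi|^2,\qquad \psi\in\mathcal S(\lambda).
\end{equation}

\begin{proof}
(a) Put $\lambda=-k^2$. Let $x$ run over $[0,T]$ if $U$ has period $T$, and over $\mathbb R$ in the second case. In the coordinates $\xi_\pm=\psi(x)\pm k^{-1}\psi'(x)$ on $\mathcal S(\lambda)$ the matrix of $k^{-N}A$ is a polynomial in $k^{-1}$ with bounded coefficients. Since $N$ is odd, it has the form
\begin{equation}\label{split}
 \diag(C^{-1},-C^{-1})+O(k^{-1}).
\end{equation}
By (\ref{nondeg}) the two blocks have no common eigenvalue. For large $|k|$ let $E(k)\subset\mathcal S(\lambda)$ be the spectral subspace of $k^{-N}A$ for the eigenvalues near those of $C^{-1}$. Then $\mathcal S(\lambda)=E(k)\oplus E(-k)$. By the contour integral formula for the spectral projector, $E(k)$ is given by $\xi_-=\Theta(x,k)\xi_+$, where $\Theta$ is smooth in $x$, holomorphic in $k^{-1}$ and uniformly $O(k^{-1})$. In other words, on $E(k)$ we have
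\begin{equation}\label{m}
 \psi'=m(x,k)\psi,\qquad m(x,k)=kI+O(1),
\end{equation}
uniformly in $x$. The matrix $m$ satisfies the Riccati equation
\begin{equation}\label{ric}
 m'+m^2=U+k^2I,
\end{equation}
so the coefficients of the convergent series $m=kI+\sum_{j\ge0}m_jk^{-j}$ obey
\begin{equation}\label{rec}
 m_0=0,\qquad 2m_1=U,\qquad m_j'+2m_{j+1}+\sum_{l=1}^{j-1}m_lm_{j-l}=0\quad(j\ge1).
\end{equation}
Thus they are differential polynomials in $U$. In the periodic case it follows that $m(T,k)=m(0,k)$, so the periodic extension of $m$ solves (\ref{ric}) on $\mathbb R$. In both cases, therefore, (\ref{m}) holds uniformly on the whole line.

Now let $k=is$ with $s$ real and $|s|$ large. For $\psi\in E(k)$ the quantity $\im\psi^*\psi'=(s+O(1))|\psi|^2$ is constant by (\ref{flux}), so $\psi$ is bounded. The same holds for $E(-k)$.

(b) By the differential equation, a solution which is bounded, or square integrable, on a half-line has all its derivatives in the same class. Put $\omega(\psi,\phi)=\phi^*\psi'-(\phi')^*\psi$ and let $b(\psi,\phi)$ be the Lagrange form of $A$, so that for all smooth $\psi,\phi$
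\[
 \omega(\psi,\phi)'=(L\phi)^*\psi-\phi^*L\psi,\qquad b(\psi,\phi)'=\phi^*A\psi+(A\phi)^*\psi.
\]

Suppose that $\lambda\in\Sigma$ and that $\psi\in\mathcal S(\lambda)$ satisfies $A\psi=\mu\psi$ with $\re\mu\ne0$. The function $b(\psi,\psi)$ is bounded and has derivative $2\re\mu\,|\psi|^2$, so $\psi\in L^2(\mathbb R)$. Then $b(\psi,\psi)$ vanishes at $\pm\infty$, whence $\psi=0$. Thus for $\lambda\in\Sigma$ all roots are imaginary.

For the converse, note that since $[L,A]=0$ the expression
\[
 \omega(A\psi,\phi)+\omega(\psi,A\phi)+b(L\psi,\phi)-b(\psi,L\phi)
\]
has zero derivative for all smooth $\psi,\phi$. It vanishes if they have compact support and hence, being local, it vanishes always. So for real $\lambda$
\begin{equation}\label{skew}
 \omega(A\psi,\phi)+\omega(\psi,A\phi)=0,\qquad \psi,\phi\in\mathcal S(\lambda).
\end{equation}

For $\im\lambda>0$ the Weyl--Titchmarsh theory (see e.g. \cite[Section 2]{GS}) gives $\mathcal S(\lambda)=E_+\oplus E_-$, where $E_\pm$ consists of the solutions square integrable near $\pm\infty$, has dimension $d$ and depends holomorphically on $\lambda$. These spaces are $A$-invariant, and $\pm\im\psi^*\psi'\ge0$ on $E_\pm$ by (\ref{flux}). For large $k$ with $\arg k=-\pi/4$ formula (\ref{m}) shows that $E_\mp=E(\pm k)$, so the spectra of $A$ on $E_+$ and $E_-$ are disjoint there. The resultant of the two characteristic polynomials is holomorphic in $\lambda$. Hence, outside a discrete subset of the upper half-plane, every root subspace of $A$ lies either in $E_+$ or in $E_-$.

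Let $\lambda_0$ be a real point at which the number of distinct roots of $\chi(\cdot,\lambda)$ takes its maximal value; this excludes finitely many points. The root subspaces are holomorphic near $\lambda_0$. Passing to the limit from the upper half-plane, we see that the non-degenerate Hermitian form $\omega/2i$ on $\mathcal S(\lambda_0)$ is semidefinite on each of them. If all roots are imaginary, then by (\ref{skew}) the root subspaces are mutually orthogonal, so the form is definite on each. Choose a polynomial $p$ such that $p(A)=\pm I$ on each root subspace, according to the sign of the form. Then $\omega(p(A)\psi,\psi)/2i$ is positive definite and independent of $x$. Its matrix in the coordinates $(\psi(x),\psi'(x))$ is a constant matrix times $p(W(x,\lambda_0))$. This matrix is bounded and has constant determinant, so it is uniformly positive definite. Therefore $\lambda_0\in\Sigma$.
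\end{proof}

\section{Number of the bands of maximal multiplicity}

We start with an upper bound, valid for every odd period.

\begin{theorem}\label{th:bound}
Let $U$ be real symmetric and let $L$ commute with $A=C^{-1}D^N+\dots$, where $N$ is odd, $C+C^*>0$ and all coefficients are in $C_b^\infty$. Then $L$ is maximally $n$-band with
\[
 n\le\frac{d(Nd-1)}{2}+1.
\]
\end{theorem}

The proof rests on Hermite's method of counting real roots by a quadratic form.

\begin{lemma}\label{lem:herm}
Let $f(z,\lambda)$ be a real polynomial, monic of degree $d$ in $z$, whose roots divided by $\lambda^N$ tend to positive limits as $|\lambda|\to\infty$, with $N$ odd. Let $n$ be the number of components of positive length of the set of real $\lambda$ for which all roots lie in $[0,\infty)$. Then $2(n-1)\le Nd^2-d$.

If the discriminant of $f$ in $z$ is a non-zero polynomial with at least $2l$ non-real zeros, then $2(n-1)\le Nd^2-d-2l$.
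\end{lemma}

\begin{proof}
We may assume $n\ge1$. Let $z_1,\dots,z_e$, $e\le d$, be the roots of the square-free part of $f$. Their power sums $s_a(\lambda)$ are real polynomials of degree at most $Na$. Consider
\[
 \mathcal H(\lambda)=(s_{a+b+1})_{a,b=0}^{e-1},\qquad \Delta(\lambda)=\det\mathcal H=\prod_j z_j\prod_{i<j}(z_i-z_j)^2\not\equiv0.
\]
This is the matrix of the form $\sum_j z_j\,p(z_j)^2$ on real polynomials $p$ of degree less than $e$. If $\lambda$ is real and $\Delta(\lambda)\ne0$, its negative index $\nu(\lambda)$ equals the number of negative roots plus the number of pairs of non-real roots. When $\lambda$ crosses a zero of $\Delta$, the index changes by at most the corank of $\mathcal H$, which does not exceed the multiplicity of the zero.

Suppose there are $c$ non-real pairs for $\lambda$ near $-\infty$. The remaining roots are then negative, so $\nu=e-c$. Off the zeros of $\Delta$ we have $\nu=0$ on each of the $n$ components and $\nu\ge1$ between them. Hence $\Delta$ has at least $e-c+2(n-1)$ real zeros, counted with multiplicity.

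On the other hand, the matrix $(\lambda^{-N(a+b+1)}s_{a+b+1})$ is polynomial in $\lambda^{-1}$ and has determinant $\lambda^{-Ne^2}\Delta$. Its rank at $\lambda=\infty$ is the number of distinct limits of $z_j/\lambda^N$. This is at most $e-c$, because conjugate roots have the same limit. So $\deg\Delta\le Ne^2-c$, and
\[
 2(n-1)\le Ne^2-e\le Nd^2-d.
\]
Under the last assumption of the lemma $e=d$, and $2l$ of the zeros of $\Delta$ are not real.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bound}]
Replacing $A$ by the real part of $(A-A^\dagger)/2$, we may assume that $A$ is real, $A^\dagger=-A$ and $C=C^\top>0$. By (\ref{skew}), $A$ acts on the real solutions as an element of the symplectic Lie algebra, so $\chi$ is even in $\mu$. Write $\chi(i\rho,\lambda)=(-1)^df(\rho^2,\lambda)$. By (\ref{split}) the roots of $f$ behave as $c_j^{-2}\lambda^N$, and it remains to apply Theorem \ref{th:direct} and Lemma \ref{lem:herm}.
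\end{proof}

For $d=1$ and $N=2g+1$ the bound is attained by the usual $g$-gap potentials. We now show that for $N=1$ it is attained in every dimension.

\begin{theorem}\label{th:top}
There exists a motion of a $d$-dimensional top \textup{(\ref{top})} whose operator \textup{(\ref{Ltop})} is maximally $n$-band if and only if
\[
 1\le n\le\frac{d(d-1)}{2}+1.
\]
The maximum is attained on a non-empty open set of the data $(J,M,P)$.
\end{theorem}

By (\ref{chitop}) we have to study the Hermitian \emph{pencils}
\[
 H(\rho)=\rho^2J^2+i\rho M+P,\qquad f(\rho^2,\lambda)=\det J^{-2}\,\det(H(\rho)-\lambda I),
\]
with arbitrary positive diagonal $J$, real skew-symmetric $M$ and real symmetric $P$. Call a real level $\lambda$ \emph{stable} if $f(\cdot,\lambda)$ has $d$ distinct positive roots, and \emph{unstable} if it has a root outside $[0,\infty)$. Both conditions are open in $(H,\lambda)$. Since there is always an infinite band, we have $n\ge q+1$ as soon as there are levels
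\begin{equation}\label{levels}
 a_1<b_1<\dots<a_q<b_q,\qquad a_i\ \text{stable},\quad b_i\ \text{unstable}.
\end{equation}

At a stable level each root $z_j=\rho_j^2$, $\rho_j>0$, carries a sign, which is the signature of Krein \cite{Krein}. Namely, the kernel of $H(\rho_j)-\lambda I$ is spanned by one unit vector $e_j$, and the slope $d\lambda/d\rho$ of the corresponding eigenvalue of $H(\rho)$ is $\gamma_j=e_j^*H'(\rho_j)e_j\ne0$. We denote its sign by $\sigma_j$; it is also the sign of $dz_j/d\lambda$.

The idea is to raise the dimension by adding an axis along which the body is very thin. Near a chosen level the new spectral curve then looks like the graph of a rational function, with residues of prescribed signs and arbitrary sizes.

\begin{lemma}\label{lem:border}
Let $0$ be a stable level of a pencil $H$ of size $d$, with roots $z_j$ and signs $\sigma_j$. For arbitrary $p_1,\dots,p_d>0$ put
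\begin{equation}\label{R}
 R(z)=z-\sum_{j=1}^d\frac{\sigma_jp_j}{z-z_j}.
\end{equation}
There are pencils $H_\varepsilon$, $\varepsilon>0$, of size $d+1$ whose polynomials satisfy
\begin{equation}\label{limit}
 f_\varepsilon(z,\varepsilon^2y)\to(R(z)-y)\prod_{j=1}^d(z-z_j),\qquad\varepsilon\to0,
\end{equation}
coefficientwise in $z$ and $y$. Any fixed level $\lambda>0$ which is stable \textup{(}unstable\textup{)} for $H$ is stable \textup{(}unstable\textup{)} for $H_\varepsilon$ with small $\varepsilon$.
\end{lemma}

\begin{proof}
The matrix $H(\rho)^{-1}$ has only simple poles, at the points $\pm\rho_j$, and its residue at $\rho_j$ is $e_je_j^*/\gamma_j$. For $u,v\in\mathbb R^d$ put $w(\rho)=u+i\rho v$. We claim that the real linear map
\[
 \mathbb R^{2d}\to\mathbb C^d,\qquad (u,v)\mapsto\bigl(e_j^*w(\rho_j)\bigr)_{j=1}^d
\]
is bijective. Indeed, if the image is zero, then $H^{-1}w$ is regular at all $\rho_j$ and, by complex conjugation, at all $-\rho_j$. It also vanishes at infinity, so $w=0$.

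Choose $u,v$ so that $2\rho_j|e_j^*w(\rho_j)|^2=|\gamma_j|p_j$. Since $H(\rho)^\top=H(-\rho)$, the function $w(-\rho)^\top H(\rho)^{-1}w(\rho)$ is even, and comparison of the residues gives
\[
 w(-\rho)^\top H(\rho)^{-1}w(\rho)=h+\sum_j\frac{\sigma_jp_j}{\rho^2-z_j},\qquad h=v^\top J^{-2}v.
\]
The matrix
\[
 H_\varepsilon(\rho)=\begin{pmatrix}H(\rho)&\varepsilon w(\rho)\\ \varepsilon w(-\rho)^\top&\varepsilon^2(\rho^2+h)\end{pmatrix}
\]
is a pencil with $J_{d+1}=\varepsilon$, and
\[
 f_\varepsilon(\rho^2,\varepsilon^2y)=\det J^{-2}\,\det\begin{pmatrix}H(\rho)-\varepsilon^2yI&w(\rho)\\ w(-\rho)^\top&\rho^2+h-y\end{pmatrix}.
\]
Letting $\varepsilon\to0$ and taking the Schur complement, we obtain (\ref{limit}).

For fixed $\lambda>0$ we have $\varepsilon^2f_\varepsilon(z,\lambda)\to-\lambda f(z,\lambda)$, so $d$ roots of $f_\varepsilon$ converge to those of $f$. If $\lambda$ is stable, the constant terms show that the remaining root is asymptotic to $\lambda\varepsilon^{-2}$. This proves the last assertion.
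\end{proof}

By a \emph{configuration} we mean a set of real numbers $z_1,\dots,z_d$ with the signs $\sigma_1=-1$, $\sigma_2=\dots=\sigma_d=1$, such that the distances $|z_j-z_1|$, $1\le j\le d$, are all distinct.

\begin{lemma}\label{lem:rat}
For any configuration and any $1\le r\le d$ there are $p_j>0$ and real numbers $\alpha_1<\beta_1<\dots<\alpha_r<\beta_r$ such that the function \textup{(\ref{R})} has the following properties:

\textup{(i)} each equation $R=\alpha_i$ has $d+1$ distinct real roots, and each equation $R=\beta_i$ has a non-real root;

\textup{(ii)} $R$ has at least $2(d-r)$ distinct non-real critical values;

\textup{(iii)} the roots of $R=\alpha_1$, with the signs of $R'$ at them, form a configuration.
\end{lemma}

\begin{proof}
Translating $z$ and $R$, we may assume $z_1=0$. Choose $\kappa>0$, different from all $|z_j|$, so that exactly $r$ of the points lie in $(-\kappa,\kappa)$. For small $\delta>0$ put
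\[
 R_0(z)=z+\frac{\kappa^2}{z},\qquad R(z)=R_0(z)-\sum_{j=2}^d\frac{\delta^2}{z-z_j}.
\]
The numbers $y_j=R_0(z_j)$, $j\ge2$, satisfy $|y_j|>2\kappa$. Those with $|z_j|<\kappa$ are distinct, and so are those with $|z_j|>\kappa$. Locally uniformly in $\zeta\ne0$ we have
\[
 \delta^{-1}\bigl(R(z_j+\delta\zeta)-y_j\bigr)\to R_0'(z_j)\zeta-\zeta^{-1},\qquad\delta\to0.
\]
If $|z_j|>\kappa$, then $R_0'(z_j)>0$ and the limit has the critical values $\pm2i\sqrt{R_0'(z_j)}$. So $R$ has two non-real critical values near $y_j$, which gives (ii).

If $|z_j|<\kappa$, then $R_0'(z_j)<0$ and the limit has non-real zeros, so $R=y_j$ has non-real roots. The equation $R=0$ has roots near $\pm i\kappa$. Let $\beta_1<\dots<\beta_r$ be these $r-1$ numbers $y_j$ together with $0$. Choose interlacing numbers $\alpha_i$, independent of $\delta$, outside $[-2\kappa,2\kappa]$ and different from all $y_j$. The numerator of $R-\alpha_i$ tends to $(z^2-\alpha_iz+\kappa^2)\prod_{j\ge2}(z-z_j)$, which has distinct real roots. This gives (i).

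Now fix $\delta$ and move $\alpha_1$ far to the left. The equation $R=\alpha_1$ then has one real root near each $z_j$, where $R'$ has the sign $\sigma_j$, and one near $\alpha_1$, where $R'>0$. Thus (i) is still true and (iii) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:top}]
The upper bound is Theorem \ref{th:bound} with $N=1$. Say that a pencil \emph{realises} a configuration $Z$ \emph{with $q$ gaps} if it has levels (\ref{levels}) and its signed roots at the level $a_1$ form $Z$. We prove by induction on $d\ge2$ the following statement, in which the translation serves to keep all the roots positive.

\smallskip
$(*)$ \emph{There is a configuration $Z_d$ such that, for every sufficiently large $t$, configurations arbitrarily close to $Z_d+t$ are realised with $\binom d2$ gaps by pencils of size $d$.}
\smallskip

For $d=2$ and any $0<z_1<z_2$ take $J=I$, $P=\diag(z_1,z_2)$, $M_{12}^2=2(z_1+z_2)$. Then
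\[
 f=(z+z_1-\lambda)(z+z_2-\lambda)-2(z_1+z_2)z,\qquad f(z,0)=(z-z_1)(z-z_2).
\]
At both roots $\partial f/\partial\lambda<0$, so $\sigma_1=-1$ and $\sigma_2=1$. The levels $z_1<\lambda<z_2$ are unstable, because $f(0,\lambda)<0$. Thus $(*)$ holds with $Z_2=\{0,1\}$.

Assume $(*)$ for $d$ and let $1\le r\le d$. Lemma \ref{lem:rat} applied to $Z_d$ gives $p_j$, $\alpha_i$, $\beta_i$, a function $R$ and, by (iii), a configuration $Z'$ of $d+1$ points. Let $t$ be any number so large that $(*)$ applies and all roots of the equations $R=\alpha_i$ exceed $-t$. Take a pencil $H$ realising a configuration very close to $Z_d+t$ with $q=\binom d2$ gaps. Adding a scalar to $P$, we arrange that $a_1=0$.

Apply Lemma \ref{lem:border} to $H$ with the same $p_j$. The resulting function $\tilde R$ is as close as we wish to $R(z-t)+t$. Hence it has the properties (i)--(iii) for the values $\alpha_i+t$, $\beta_i+t$, and all roots of $\tilde R=\alpha_i+t$ are positive. By (\ref{limit}), for small $\varepsilon$ the levels $\varepsilon^2(\alpha_i+t)$ are stable for $H_\varepsilon$, the levels $\varepsilon^2(\beta_i+t)$ are unstable, and the signed roots at the lowest of them are close to $Z'+t$. Fix a stable level $a_1'\in(0,b_1)$ of $H$. For small $\varepsilon$ the levels $a_1',b_1,a_2,\dots,b_q$ lie above the new ones and keep their types. So $H_\varepsilon$ realises a configuration close to $Z'+t$ with $\binom d2+r$ gaps. For $r=d$ this is $(*)$ for $d+1$. In particular, the maximum is attained, and on an open set, since (\ref{levels}) is an open condition.

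For general $r$, the discriminant in $z$ of the limit in (\ref{limit}) is non-zero at $y=\alpha_1+t$ and vanishes at the critical values of $\tilde R$. By (ii) and Hurwitz's theorem, for small $\varepsilon$ the discriminant of $f_\varepsilon$ is non-zero and has at least $2(d-r)$ non-real zeros. Lemma \ref{lem:herm} now gives
\[
 n-1\le\binom{d+1}2-(d-r)=\binom d2+r,
\]
so equality holds. Together with the pencils of sizes $1$ and $2$, for which we have $n=1$ and $n=2$, this produces every $n\le\binom d2+1$ in some size not exceeding $d$. Finally, the size can be increased without changing $n$ by adding a diagonal block $\rho^2+p$ with $p$ below all the bands.
\end{proof}

\section{Explicit example in three dimensions}\label{sec:ex}

One step of the construction leads to a thin disc. Let $J=\diag(100,100,1)$ and take the initial data
\[
 M=J\begin{pmatrix}0&8&0\\-8&0&-6\\0&6&0\end{pmatrix}J,\qquad
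 P=J\begin{pmatrix}15&0&25\\0&17&0\\25&0&36\end{pmatrix}J.
\]
With $t=10^{-4}\lambda$ we have
\begin{multline*}
 f(z,\lambda)=z^3-(32+\lambda+2t)z^2+(338+32\lambda-68t+2\lambda t+t^2)z\\
 +(17-t)\bigl((36-\lambda)(15-t)-625\bigr).
\end{multline*}
The following six levels alternate in type.
\begin{center}
\begin{tabular}{r|l|l}
$\lambda$ & type & reason\\ \hline
$-5$ & stable & $f$ has signs $-,+,-$ at $z=0,5,15$\\
$0$ & unstable & the local maximum of $f$ is negative (about $-265$)\\
$34$ & stable & $f$ has signs $-,+,-$ at $z=0,19,23$\\
$50$ & unstable & the local maximum of $f$ is negative (about $-26.5$)\\
$200$ & stable & $f$ has signs $-,+,-$ at $z=0,16,20$\\
$160000$ & unstable & $f(0,\lambda)>0$, so there is a negative root
\end{tabular}
\end{center}
Hence there are three finite bands of multiplicity $6$ besides the infinite one, and by Theorem \ref{th:bound} there are no more. The same is true for all nearby data, in particular for bodies with three different moments of inertia.

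\section{Periodic maximally finite-gap operators}

We come to the converse of Theorem \ref{th:direct}(a). Potentials which agree almost everywhere are identified.

\begin{theorem}\label{th:conv}
Let $U$ be Hermitian, $T$-periodic and locally integrable. The following are equivalent:

\textup{(i)} $L$ is maximally finite-gap;

\textup{(ii)} $U$ is smooth and $L$ commutes with an operator $C^{-1}D^N+\dots$ with smooth coefficients, odd $N$ and non-degenerate $C$;

\textup{(iii)} $L$ is generated by a dressing chain \textup{(\ref{chain}), (\ref{closure})} with odd $N$ and non-degenerate $C$;

\textup{(iv)} $L$ is generated by such a chain with $C=I$ and with $T$-periodic $F_j$, $B_j$.
\end{theorem}

The implications (iv)$\Rightarrow$(iii)$\Rightarrow$(ii) are immediate, and (ii)$\Rightarrow$(i) is Theorem \ref{th:direct}(a). From now on we assume (i). By Lemma \ref{lem:fact} it is enough to show that $U$ is smooth and to find a commuting operator $D^N+\dots$ of odd order with $T$-periodic coefficients.

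Let $Y(x,\lambda)$ be the fundamental matrix of the system for $(\psi,\psi')$ with $Y(0,\lambda)=I$. It is entire in $\lambda$. Let $\mathcal M(\lambda)=Y(T,\lambda)$ be the monodromy matrix, and let $E_\pm(\lambda)$ be the spaces of solutions decaying exponentially at $\pm\infty$. They correspond to the multipliers inside and outside the unit circle.

It is known that the two Weyl matrices continue each other through spectrum of maximal multiplicity \cite{CGHL, GS}. We first glue them into one function of $k=\sqrt{-\lambda}$ near infinity, as Marchenko \cite{Mar} did for scalar reflectionless potentials.

\begin{lemma}\label{lem:weyl}
The potential $U$ is smooth. For some $k_0$ equation \textup{(\ref{ric})} has a smooth $T$-periodic solution $m(x,k)=kI+O(k^{-1})$, holomorphic in $|k|>k_0$. The solutions of $\psi'=m\psi$ form $E_-(-k^2)$ if $\re k>0$ and $E_+(-k^2)$ if $\re k<0$.
\end{lemma}

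\begin{proof}
The operator $L$ is bounded below. Choose $k_0$ so that $L\ge-k_0^2$ and $(k_0^2,\infty)\subset\Sigma$. If $|k|>k_0$ and $\re k\ne0$, then $\lambda=-k^2$ lies outside $[-k_0^2,\infty)$, so no multiplier is on the unit circle. A non-zero solution in $E_\pm$ cannot vanish at a point: otherwise its decaying half, extended by zero, would have the Rayleigh quotient $\lambda$. So both spaces have dimension at most $d$, hence exactly $d$, and the last sentence of the lemma defines $m(x,k)$ for such $k$. This matrix is $T$-periodic in $x$ and holomorphic in $k$. By (\ref{flux}) it is Hermitian for real $k$, and
\begin{equation}\label{herg}
 \im k\cdot\im\bigl(v^*m(x,k)v\bigr)\ge0,\qquad v\in\mathbb C^d.
\end{equation}

Outside a discrete set of $\lambda$ the distinct multipliers $\tau_j(\lambda)$ and their root subspaces are locally holomorphic. Consider a small disc about such a point $\lambda>k_0^2$. By (i) we have $|\tau_j|=1$ on its real diameter, so $\tau_j(\bar\lambda)=1/\overline{\tau_j(\lambda)}$. Off the diameter $|\tau_j|\ne1$. Hence the multipliers lying inside the unit circle on one half of the disc are exactly those lying outside it on the other half, and $E_\pm$ continues analytically into $E_\mp$. Thus, for fixed $x$, the matrix $m$ extends meromorphically across the imaginary axis outside a discrete set. A holomorphic function with values in a half-plane has only removable isolated singularities. So by (\ref{herg}) and polarisation $m$ is holomorphic in the whole domain $|k|>k_0$.

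Write $v^*mv=\sum h_jk^j$; the $h_j$ are real. By (\ref{herg}),
\[
 \sum_{j\ge1}(h_jr^j-h_{-j}r^{-j})\sin j\varphi\ge0,\qquad 0\le\varphi\le\pi,\quad r>k_0.
\]
Since $|\sin j\varphi|\le j\sin\varphi$, integration gives $|h_jr^j-h_{-j}r^{-j}|\le j(h_1r-h_{-1}r^{-1})$. Letting $r\to\infty$ we find that $h_j=0$ for $j\ge2$ and $h_1\ge0$. Therefore $m=\sum_{j\ge-1}m_j(x)k^{-j}$ with $m_{-1}\ge0$.

Let $\Psi(x,k)$ be the matrix solution of $L\Psi=-k^2\Psi$ with $\Psi(0,k)=I$, $\Psi'(0,k)=m(0,k)$. By continuity in $k$, the identity $\Psi'=m\Psi$ holds for all $|k|>k_0$. In particular $\Psi$ is invertible, since $\Psi v=0$ at some point forces $\Psi'v=0$ there. So $m=\Psi'\Psi^{-1}$ is jointly continuous and satisfies (\ref{ric}) in integrated form. Comparing the Laurent coefficients, we get $m_{-1}^2=I$, that is $m_{-1}=I$, and then the relations (\ref{rec}). All $m_j$ are continuous, and (\ref{rec}) shows that if they are all of class $C^l$, then they are all of class $C^{l+1}$. Hence $U=2m_1$ is smooth.
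\end{proof}

By the lemma $\Psi=e^{kx}\Xi(x,k)$, where $\Xi$ solves $\Xi'=(m-kI)\Xi$, $\Xi(0,k)=I$. So $\Xi$ is holomorphic at $k=\infty$ and equal to $I$ there. The matrix
\[
 X(x,k)=\begin{pmatrix}\Xi(x,k)&\Xi(x,-k)\\ m(x,k)\Xi(x,k)&m(x,-k)\Xi(x,-k)\end{pmatrix}
\]
is invertible for large $k$, and $X^{\pm1}$ have at most simple poles at infinity. With $X_0=X(0,k)$ and $G(k)=\Xi(T,k)$ we have
\begin{equation}\label{YX}
 YX_0=X\diag(e^{kx}I,e^{-kx}I),\qquad X_0^{-1}\mathcal MX_0=\diag\bigl(e^{kT}G(k),e^{-kT}G(-k)\bigr).
\end{equation}

The monodromy matrix is transcendental, but we now show that its centraliser is algebraic. Working with the centraliser lets us avoid any assumption on the multiplicities of the multipliers.

\begin{lemma}\label{lem:cent}
There are matrix polynomials $W_1(\lambda),\dots,W_r(\lambda)$ which form a basis of the centraliser of $\mathcal M(\lambda)$ for all $\lambda$ outside a discrete set. For large $k$ the matrices $X_0^{-1}W_j(-k^2)X_0$ are block diagonal.
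\end{lemma}

\begin{proof}
Every subspace of a coordinate space has a unique basis in reduced echelon form. Suppose that a homogeneous linear system has coefficients meromorphic in a connected domain. Gaussian elimination over the field of meromorphic functions shows that, outside a discrete set, the echelon basis of its solution space is given by meromorphic functions. Applying this to $[W,\mathcal M(\lambda)]=0$, we get a basis $W_j(\lambda)$ meromorphic in $\mathbb C$.

For large $k$ with $\re k\ne0$ the two blocks of $X_0^{-1}\mathcal MX_0$ have their spectra on different sides of the unit circle. So $W$ commutes with $\mathcal M$ if and only if $X_0^{-1}WX_0$ is block diagonal and commutes with $\diag(G(k),G(-k))$. The exponentials have disappeared: the coefficients of this second system are meromorphic at $k=\infty$. By the uniqueness of the echelon basis and analytic continuation, $W_j(-k^2)$ are meromorphic at $k=\infty$ and solve the second system. Thus the $W_j$ are rational, and it remains to clear the denominators.
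\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:conv}]
The matrix $Q=X_0\diag(kI,-kI)X_0^{-1}$ is even in $k$, since changing the sign of $k$ interchanges the block columns of $X_0$. It commutes with $\mathcal M$ and is meromorphic at infinity. Hence $Q=\sum q_j(\lambda)W_j(\lambda)$, where by Cramer's rule the $q_j$ are meromorphic at $\lambda=\infty$. For $g\in\mathbb N$ put
\[
 W(\lambda)=\sum_{j=1}^r\bigl[(-\lambda)^gq_j(\lambda)\bigr]_+W_j(\lambda),
\]
where $[\,\cdot\,]_+$ is the polynomial part at infinity. Then $W-k^{2g}Q=\sum O(\lambda^{-1})W_j$, and so
\[
 X_0^{-1}WX_0=\diag(w_+(k),w_-(k)),\qquad w_\pm(k)=\pm k^{2g+1}I+O(k^s),
\]
with an exponent $s$ independent of $g$. Fix $g$ so that $N=2g+1>s$.

By (\ref{YX}),
\[
 W(x,\lambda):=YW(\lambda)Y^{-1}=X\diag(w_+,w_-)X^{-1}.
\]
This matrix is entire in $\lambda$ and is $O(k^{N+2})$, so it is a polynomial in $\lambda$ of bounded degree. It is smooth in $x$, and it is $T$-periodic because $W(\lambda)$ commutes with $\mathcal M(\lambda)$. Write its first block row as $\sum_l(a_l(x),b_l(x))\lambda^l$ and define
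\[
 A=\sum_l(a_l+b_lD)L^l.
\]
This operator sends the solution of $L\psi=\lambda\psi$ with initial data $\xi\in\mathbb C^{2d}$ to the solution with initial data $W(\lambda)\xi$. In particular, for all large $k$,
\[
 A\Psi=\Psi\,w_+(k),\qquad [A,L]\Psi=0.
\]
Since $D^j\Psi=k^je^{kx}(I+O(k^{-1}))$, these relations give $A=D^N+\dots$ and $[A,L]=0$. Now (iv) follows from Lemma \ref{lem:fact}.
\end{proof}

\begin{remark}
The conditions on $N$ and $C$ cannot be dropped. Up to an additive constant, every smooth real periodic scalar potential has the form $\phi^2-\phi'$ with real periodic $\phi$, and is generated by the chain $F_j=(-1)^j\phi$, $B_j=0$ of period two. The same $\phi$ gives the chain $F_0=\diag(\phi,-\phi)$, $B_0=0$ of period one with the degenerate matrix $C=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Periodicity of $U$ cannot be omitted either: a non-zero smooth scalar potential with compact support satisfies (i), but no Novikov equation.
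\end{remark}

\section{Concluding remarks}

The bound of Theorem \ref{th:bound} is exact when $N=1$ and when $d=1$. We do not claim that it is exact when $N\ge3$ and $d\ge2$, and the maximal number of bands in that range remains to be found.

The extremal tops constructed here have moments of inertia of very different sizes. It would be interesting to know how many bands are possible for a given body, that is, for a fixed matrix $J$.

\end{document}
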